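\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\rHH}{\overline{\HH}}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
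\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{warning*}{Warning}

\begin{document}

\title{Formally \'Etale Algebras and the Vanishing of the Cotangent Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative ring. An $R$-algebra $S$ is {\it formally \'etale} if maps out of $S$ lift uniquely along every surjection of $R$-algebras with square-zero kernel. It is {\it \'etale} if it is also finitely presented. \'Etale algebras do not notice nilpotent ideals in the base. A theorem of Lurie \cite[Theorem 3.4.1]{DAG4} says that they do not notice higher homotopy groups either: for an $E_\infty$-ring $A$, the functor $\pi_0$ identifies \'etale $A$-algebras with \'etale $\pi_0A$-algebras.

Two restrictions are built into that statement. An \'etale $A$-algebra $B$ is flat over $A$, and $\pi_0B$ is finitely presented over $\pi_0A$. Let us say that $B$ is {\it $L$-\'etale} over $A$ if the cotangent complex $L_{B/A}$ vanishes, as it does when $B$ is \'etale. Our first result removes both restrictions.

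\begin{introthm}\label{A}
Let $A$ be a connective $E_\infty$-ring. The functor $\pi_0$ is an equivalence from the $\infty$-category of connective $L$-\'etale $A$-algebras to the ordinary category of formally \'etale $\pi_0A$-algebras.
\end{introthm}

The lift $B$ of a formally \'etale algebra $S$ corepresents the functor $C\mapsto\Hom_{\pi_0A}(S,\pi_0C)$. This functor is corepresentable {\em only} when $S$ is formally \'etale, so the class of algebras in Theorem \ref{A} cannot be enlarged.

How many new algebras does Theorem \ref{A} cover? Over $\mathbf{F}_p$ there are many, since every perfect ring is formally \'etale. In characteristic zero, Bhatt asked whether there is any ordinary algebra over a field which has vanishing cotangent complex but is not a filtered colimit of \'etale algebras \cite[Question 0.3]{Bhatt}. Mondal and Mukhopadhyay showed that such an algebra cannot be reduced \cite{MM}. Gabber constructed a nonreduced algebra whose K\"ahler differentials vanish (see \cite{MS}). To our knowledge, the question itself has remained open. Our second and principal result answers it, and determines exactly which algebras occur inside $L$-\'etale $\Q$-algebras.

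\begin{introthm}\label{B}
Let $A$ be a connective $E_\infty$-algebra over $\Q$ which is $n$-truncated for some $n\geq0$. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] The ring $\pi_0A$ is integral over $\Q$.
\item[$(2)$] There is a map $A\to B$ with an $A$-linear left inverse, where $B$ is connective, $n$-truncated, and $L$-\'etale over $\Q$.
\item[$(3)$] There is a map $A\to B$ which is injective on $\pi_0$, where $B$ is connective and $L$-\'etale over $\Q$.
\end{itemize}
\end{introthm}

Taking $n=0$, we see that every finite-dimensional commutative $\Q$-algebra is a subring of an ordinary ring with vanishing cotangent complex. Already $\Q[e]/(e^2)$ gives the example that Bhatt asked for. Taking $n=1$, we see that the lifts of Theorem \ref{A} need not be flat, even over a field.

The paper has three parts. In \S\ref{s1} we prove Theorem \ref{A} by removing the homotopy groups of the cotangent complex one at a time. The argument uses only a t-structure, so it also yields a graded statement for $E_\infty$-rings which are not connective. In \S\ref{s2} we prove Theorem \ref{B}. The main step is to represent a Hochschild homology class by a finite diagram of projective modules, and then to build that diagram into the multiplication of a larger ring. In \S\ref{s3} we show that $\Q$ cannot be replaced by an arbitrary field of characteristic zero. For example, a finite-dimensional Gorenstein $\mathbf{C}$-algebra embeds in a formally \'etale $\mathbf{C}$-algebra if and only if it is defined over $\Qbar$ (Theorem \ref{descent}).

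\begin{remark*}
Lurie's theorem has been extended to $E_k$-rings \cite[\S7.5]{HA}, and to maps which are \'etale on graded homotopy rings by Hesselholt and Pstr\c{a}gowski \cite{HP} and by Li \cite{Li}. The two results closest to Theorem \ref{A} are the following. Liang \cite{Liang} treats those $\pi_0A$-algebras which are flat and whose entire cotangent complex vanishes. Hebestreit and Scholze \cite{HS} treat quotients of $\pi_0A$ by idempotent ideals. For $E_\infty$-rings, the algebras in both classifications are among those of Theorem \ref{A}. We do not consider $E_k$-rings.

Our proof of full faithfulness is Lurie's argument from \cite[\S3.4]{DAG4}. Towers of square-zero extensions were used to adjust a cotangent complex by Sch\"urg \cite{Schurg}. The proof of Theorem \ref{B} borrows two ideas of Gabber: killing classes along a sequence of injections \cite{MS}, and forcing elements to become products \cite{Bhatt}. The theorem is an analogue of the fact that every group embeds in an acyclic group \cite{BDH}.
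\end{remark*}

\begin{warning*}
Some authors use ``formally \'etale'' to mean what we call $L$-\'etale. We always use the term in its classical sense. The two notions differ even for ordinary $\Q$-algebras (Corollary \ref{nonflat}).
\end{warning*}

\subsection*{Notation and Terminology}

We use the language of \cite{HA}. All algebras are commutative, and all tensor products and symmetric powers are derived. We write $\Map$ for mapping spaces and $\hom$ for mapping spectra. An object $X$ is {\it $m$-connective} if $\pi_iX=0$ for $i<m$, and {\it $n$-truncated} if $\pi_iX=0$ for $i>n$. Ordinary rings are identified with discrete $E_\infty$-rings; for ordinary $\Q$-algebras, the $E_\infty$ cotangent complex agrees with the classical one. We write $A\oplus M$ for the trivial square-zero extension of $A$ by a module $M$. If $A$ is connective, $\Proj(A)$ denotes the $\infty$-category of finitely generated projective $A$-modules, and $c^\vee$ the dual of $c\in\Proj(A)$.

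\section{Lifting Formally \'Etale Algebras}\label{s1}

Throughout this section, $\calC$ is a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We fix an accessible, left complete t-structure on $\calC$ for which the connective objects include the unit and are closed under tensor products. Formally \'etale maps between algebras in the heart are defined by unique lifting along epimorphisms with square-zero kernel. Theorem \ref{A} is the case $\calC=\Sp$ of the result proved in \S\ref{s11}. In \S\ref{s12} we apply the same result to filtered spectra.

\subsection{Classification of $L$-\'Etale Algebras}\label{s11}

\begin{theorem}\label{lift}
Let $A$ be a connective algebra in $\calC$.
\begin{itemize}
\item[$(1)$] Let $B$ be a connective $L$-\'etale $A$-algebra. For every $A$-algebra $C$, the map
$$\Map_A(B,C)\to\Hom_{\pi_0A}(\pi_0B,\pi_0C)$$
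is a homotopy equivalence.
\item[$(2)$] The functor $\pi_0$ is an equivalence from connective $L$-\'etale $A$-algebras to formally \'etale $\pi_0A$-algebras.
\item[$(3)$] A discrete $\pi_0A$-algebra $S$ is formally \'etale if and only if the functor $C\mapsto\Hom_{\pi_0A}(S,\pi_0C)$ on $A$-algebras is corepresentable.
\end{itemize}
\end{theorem}

We will use the following results of Lurie. They are proved for spectra in \cite{DAG4}, and in the present generality in \cite[\S7.4.1 and \S7.4.3]{HA}.
\begin{itemize}
\item[(D1)] For a connective algebra $C$, each map $\tau_{\leq j+1}C\to\tau_{\leq j}C$ is a square-zero extension. The square-zero extensions of a discrete algebra by discrete modules are exactly the epimorphisms with square-zero kernel.
\item[(D2)] Let $f:B'\to B$ be a map of connective algebras whose cofiber is $m$-connective, where $m\geq0$. Then the canonical map $B\otimes_{B'}\cofib(f)\to L_{B/B'}$ has $2m$-connective fiber. In particular, $L_{B/B'}$ is $m$-connective.
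\end{itemize}
The map in (D2) is induced by $B'\to B^d$, where $B^d$ is the square-zero extension associated to the universal $B'$-linear derivation $d$. We also need an elementary observation, which follows by looking at the lowest homotopy object:
\begin{itemize}
\item[(D3)] Let $B'\to B$ be a map of connective algebras which is an isomorphism on $\pi_0$, and let $M$ be a connective $B'$-module. If $B\otimes_{B'}M$ is $m$-connective, then so is $M$.
\end{itemize}

\begin{lemma}\label{start}
If $S$ is a formally \'etale $\pi_0A$-algebra, then $L_{S/A}$ is $2$-connective.
\end{lemma}

\begin{proof}
By (D2), $L_{S/A}$ is connective. Let $M$ be a discrete $S$-module. The projection $S\oplus M\to S$ has exactly one $A$-algebra section, so every map $L_{S/A}\to M$ is null. Hence $\pi_0L_{S/A}=0$. A map $\eta:L_{S/A}\to M[1]$ determines an extension of discrete $A$-algebras $S^\eta\to S$ with square-zero kernel. This extension has a section, so $\eta$ is null. Taking $M=\pi_1L_{S/A}$ gives $M=0$.
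\end{proof}

\begin{lemma}\label{step}
Let $B$ be a connective $A$-algebra such that $L_{B/A}$ is $m$-connective, where $m\geq2$. There is a map of connective $A$-algebras $f:B'\to B$ with $m$-connective cofiber such that $L_{B'/A}$ is $(m+1)$-connective.
\end{lemma}

\begin{proof}
Let $M=\pi_mL_{B/A}$, let $\eta:L_{B/A}\to M[m]$ be the truncation map, and set $B'=B^\eta$. Then $\cofib(f)=M[m]$, and $f$ is an isomorphism on $\pi_0$. Consider the composite
$$\iota:M[m]\to B\otimes_{B'}M[m]\to L_{B/B'}.$$
The cofiber of the first map is $M[m]\otimes_{B'}M[m]$, which is $2m$-connective. Together with (D2), this shows that $\iota$ is an isomorphism on $\pi_i$ for $i\leq2m-2$ and an epimorphism for $i=2m-1$. Since $m\geq2$, it follows that $\iota$ is an isomorphism on $\pi_m$ and that $\pi_{m+1}L_{B/B'}=0$.

By the definition of $B'$, the derivation $\eta$ comes with a trivialization on $B'$. It therefore factors as
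$$L_{B/A}\xrightarrow{\ u\ }L_{B/B'}\xrightarrow{\ \eta'\ }M[m].$$
The map $B^d\to B^\eta=B'$ induced by $\eta'$ is left inverse to $B'\to B^d$. Passing to fibers over $B$, we find that $\eta'\iota$ is the identity. Thus $\eta'$, and hence $u$, is an isomorphism on $\pi_m$. Since $\pi_{m+1}L_{B/B'}=0$, the fiber $B\otimes_{B'}L_{B'/A}$ of $u$ is $(m+1)$-connective. Now apply (D3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We begin with $(1)$. Replacing $C$ by its connective cover changes neither side. For a module $M$ over an $A$-algebra $C'$, the fibers of $\Map_A(B,C'\oplus M)\to\Map_A(B,C')$ have the form $\Map_B(L_{B/A},M)$, so they are contractible. Every square-zero extension is a pullback of a section of such a projection. Hence $\Map_A(B,-)$ carries square-zero extensions to homotopy equivalences. By (D1) and left completeness,
$$\Map_A(B,C)\simeq\varprojlim\Map_A(B,\tau_{\leq j}C)\simeq\Map_A(B,\pi_0C)=\Hom_{\pi_0A}(\pi_0B,\pi_0C).$$

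Next suppose that $h(C)=\Hom_{\pi_0A}(S,\pi_0C)$ is corepresentable, so that $h$ preserves pullbacks. Let $\widetilde C\to C$ be an epimorphism of discrete $A$-algebras with square-zero kernel $M$. By (D1), $\widetilde C\simeq C\times_{C\oplus M[1]}C$. Since $\pi_0(C\oplus M[1])=C$, we obtain $h(\widetilde C)\simeq h(C)$. Thus $S$ is formally \'etale. By $(1)$, the functor in $(2)$ is therefore well-defined and fully faithful.

To complete the proofs of $(2)$ and $(3)$, we must lift a formally \'etale algebra $S$. Lemmas \ref{start} and \ref{step} produce a tower
$$\cdots\to B(4)\to B(3)\to B(2)=S$$
in which $L_{B(m)/A}$ and the cofiber of $B(m+1)\to B(m)$ are $m$-connective. Let $B$ be its limit. By left completeness, $B$ is connective and the cofiber of $B\to B(m)$ is $m$-connective. In particular $\pi_0B=S$. By (D2), the last two terms of the fiber sequence
$$B(m)\otimes_BL_{B/A}\to L_{B(m)/A}\to L_{B(m)/B}$$
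are $m$-connective. By (D3), $L_{B/A}$ is $(m-1)$-connective. This holds for all $m$, so $L_{B/A}=0$.
\end{proof}

\begin{corollary}\label{discrete}
Let $B$ be the lift of a formally \'etale $\pi_0A$-algebra $S$. The map $\pi_0A\otimes_AB\to S$ is an equivalence if and only if $L_{S/\pi_0A}=0$.
\end{corollary}

\begin{proof}
By base change, $\pi_0A\otimes_AB$ is the unique connective $L$-\'etale $\pi_0A$-algebra with $\pi_0=S$.
\end{proof}

\begin{example}
Let $\calC=\Sp$. A connective $A$-module is flat if and only if its base change to $\pi_0A$ is discrete and flat. So $B$ is flat over $A$ exactly when $S$ is flat and $L$-\'etale over $\pi_0A$. This is the case treated in \cite{Liang}. It includes Lurie's theorem, since flat algebras over any $E_\infty$-ring are equivalent to flat algebras over its connective cover. If instead $S=\pi_0A/I$ with $I=I^2$, then $B$ is the algebra $A/I^\infty$ of \cite{HS}, because idempotent algebras are $L$-\'etale.
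\end{example}

\subsection{Nonconnective $E_\infty$-Rings}\label{s12}

In the next statement, formal \'etaleness refers to graded rings which are commutative up to the Koszul sign.

\begin{corollary}
Let $A$ be any $E_\infty$-ring, and let $S$ be a formally \'etale graded $\pi_*A$-algebra. The functor $C\mapsto\Hom_{\pi_*A}(S,\pi_*C)$ on $A$-algebras is corepresented by an $L$-\'etale $A$-algebra $B$. If $L_{S/\pi_*A}=0$, then $\pi_*B\simeq S$.
\end{corollary}

\begin{proof}
Let $\calC$ be the $\infty$-category of filtered spectra $\cdots\to X_{j+1}\to X_j\to\cdots$, with Day convolution. Call $X$ connective if each $X_j$ is $j$-connective. Truncations are computed termwise, so this t-structure is left complete. Its heart is the category of graded abelian groups, and $L_{S/\pi_*A}$ is formed in $\calC$. The constant filtered spectrum $\underline C$ has $\pi_0\underline C=\pi_*C$. The functor $C\mapsto\underline C$ is right adjoint to the symmetric monoidal functor $\colim$.

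Let $\mathbf A=\tau_{\geq0}\underline A$, let $\mathbf B$ be the lift of $S$ to $\mathbf A$, and set $B=\colim\mathbf B$. Since $\colim\mathbf A=A$, Theorem \ref{lift} gives
$$\Map_A(B,C)\simeq\Map_{\mathbf A}(\mathbf B,\underline C)\simeq\Hom_{\pi_*A}(S,\pi_*C).$$
This functor inverts each projection $B\oplus M\to B$, so $L_{B/A}=0$.

Suppose that $L_{S/\pi_*A}=0$. The module $\pi_0\mathbf A$ is the cofiber of $\mathbf A_{\bullet+1}\to\mathbf A_\bullet$. By Corollary \ref{discrete}, the cofiber of $\mathbf B_{j+1}\to\mathbf B_j$ is therefore $S_j[j]$. As $\mathbf B$ is connective, it is the Whitehead tower of $B$, and $\pi_jB=S_j$.
\end{proof}

When $S$ is \'etale, this recovers the $E_\infty$ case of \cite[Theorem 4.33]{HP}.

\section{Embeddings into $L$-\'Etale Algebras}\label{s2}

In this section, all rings are connective $E_\infty$-algebras over $\Q$. For an $A$-module $M$, set $\HH(A;M)=M\otimes_{A\otimes A}A$. The unit map $M\to\HH(A;M)$ has a natural left inverse. We write $\HH(A)$ for $\HH(A;A)$ and $\rHH(A)$ for the fiber of $\HH(A)\to A$.

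To prove Theorem \ref{B}, we will enlarge $A$ to a ring $B$ with $\rHH(B)=0$. Let $N$ denote the nilradical of $\pi_0B$. We will arrange that the homotopy groups of $\rHH(B)$ are annihilated by $N$, and also that the lowest of them is generated by multiples of elements of $N$. The first property is obtained in \S\ref{s22}, using a description of Hochschild homology given in \S\ref{s21}. The second is obtained in \S\ref{s23}. We combine them in \S\ref{s24}.

\subsection{Hochschild Homology and Finite Diagrams}\label{s21}

Let $\calD$ be a small $\infty$-category. The objects of the twisted arrow $\infty$-category $\Tw(\calD)$ are the arrows of $\calD$. A morphism from $x\to y$ to $x'\to y'$ is a factorization $x\to x'\to y'\to y$. The {\it coend} of a functor $H:\calD^{op}\times\calD\to\Sp$ is
$$\int^{\calD}H=\colim_{(x\to y)\in\Tw(\calD)}H(y,x).$$
A functor $F:P\to\calD$ induces a map $\int^PH(F,F)\to\int^\calD H$. The construction $\Tw$ preserves products and filtered colimits, and $\Tw(\calD)$ is weakly homotopy equivalent to $\calD$. For $U:\calD^{op}\to\Sp$, $U':\calD\to\Sp$ and a spectrum $Z$, there is a natural equivalence
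\begin{equation}\label{adj}
\hom\Big(\int^\calD U\otimes U',Z\Big)\simeq\hom_{\mathrm{Fun}(\calD,\Sp)}\big(U',\hom(U,Z)\big).
\end{equation}

The next result is due to Pirashvili and Waldhausen \cite{PW} for ordinary rings; see \cite{DM} for ring spectra. We include a proof of the form that we need.

\begin{lemma}\label{coend}
There is an equivalence
$$\int^{c\in\Proj(A)}\hom_A(c,c\otimes_AM)\simeq\HH(A;M),$$
natural in the pair $(A,M)$. Under it, the inclusion of the object $c=A$ corresponds to the unit map $M\to\HH(A;M)$.
\end{lemma}

\begin{proof}
We have $\hom_A(c,c'\otimes_AM)\simeq M\otimes_{A\otimes A}(c^\vee\otimes c')$. It therefore suffices to show that the evaluation map $\int^cc^\vee\otimes c\to A$, which is $(A\otimes A)$-linear and natural in $A$, is an equivalence. By Yoneda's lemma, the composite
$$\int^cc^\vee\otimes\Sigma^\infty_+\Map(A,c)\to\int^cc^\vee\otimes c\to A$$
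is an equivalence. We claim that the first map is one as well.

Evaluation at $A$ identifies additive functors $\Proj(A)\to\Sp$ with $A$-modules, and carries the functor $c\mapsto c$ to the module $A$. So if $G$ is additive, the spectrum of maps from $c\mapsto c$ to $G$ is $G(A)$. The same holds for maps from $\Sigma^\infty_+\Map(A,-)$ to $G$. The claim follows from (\ref{adj}), taking $G(c)=\hom(c^\vee,Z)$.
\end{proof}

\begin{lemma}\label{poset}
For every $\xi\in\pi_j\HH(A)$, there are a finite partially ordered set $P$ and a functor $F:P\to\Proj(A)$ such that $\xi$ lies in the image of $\pi_j\int^P\hom_A(F,F)$.
\end{lemma}

\begin{proof}
Every small $\infty$-category $\calD$ is a localization of a partially ordered set $P'$ \cite[Tag 02MD]{Kerodon}. Restriction of functors along $P'\to\calD$ is then fully faithful. By (\ref{adj}), the map $\int^{P'}H\to\int^\calD H$ is an equivalence whenever $H=U\otimes U'$. Such functors generate all $H$ under colimits, so the map is always an equivalence. Finally, $\int^{P'}H$ is the filtered colimit of the coends over finite subsets $P\subseteq P'$. Apply this to $\calD=\Proj(A)$ and use Lemma \ref{coend}.
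\end{proof}

The last lemma expresses the cyclic invariance of the trace.

\begin{lemma}\label{cyclic}
Let $v:F\to G$ be a natural transformation of functors $P\to\calD$. Suppose that $v$ induces an equivalence $H(Gq,Fp)\to H(Fq,Fp)$ for all $p,q\in P$. Then the map $\int^PH(F,F)\to\int^\calD H$ factors through the map $\int^PH(G,G)\to\int^\calD H$.
\end{lemma}

\begin{proof}
Regard $v$ as a functor $P\times\Delta^1\to\calD$. Since $\Tw(\Delta^1)$ is a span, the coend over $P\times\Delta^1$ is the pushout of
$$\int^PH(F,F)\leftarrow\int^PH(G,F)\rightarrow\int^PH(G,G).$$
The left arrow is an equivalence by assumption.
\end{proof}

\subsection{Annihilating Hochschild Classes}\label{s22}

\begin{definition}
A map $A\to A'$ is {\it admissible} if it has an $A$-linear left inverse and $\pi_0A'$ is generated as a $\pi_0A$-algebra by nilpotent elements.
\end{definition}

\begin{remark}\label{closure}
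Admissible maps are stable under base change, composition, and composition of infinite sequences. The tensor product over $A$ of any set of admissible $A$-algebras is admissible, since we can tensor the left inverses. If $A$ is $n$-truncated and $A\to A'$ is admissible, then so is $A\to\tau_{\leq n}A'$, since the left inverse factors through the truncation. An admissible map induces an isomorphism $(\pi_0A)_{\mathrm{red}}\to(\pi_0A')_{\mathrm{red}}$.
\end{remark}

\begin{proposition}\label{kill}
Let $\xi\in\pi_j\rHH(A)$, and let $x\in\pi_0A$ be nilpotent. There is an admissible map $A\to A'$ such that $x\xi$ maps to zero in $\pi_j\rHH(A')$.
\end{proposition}

The proof rests on the following construction.

\begin{lemma}\label{gadget}
Let $\xi\in\pi_j\rHH(A)$. There are an $A$-algebra $W$ and a connective $W$-module $Y$, both graded by a free abelian group, with the following properties:
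\begin{itemize}
\item[$(a)$] $W_0=A$ and $Y_0=A$.
\item[$(b)$] The ring $\pi_0W$ is generated over $\pi_0A$ by nilpotent elements.
\item[$(c)$] The map $\theta:\HH(A)\to\HH(W;Y)$ determined by $(a)$ annihilates $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it The ring $W$.} Choose $F:P\to\Proj(A)$ as in Lemma \ref{poset}. Order $\Z^P$ coordinatewise, and let $I=\{0,1\}^P\subseteq\Z^P$. Let $\gamma(p)\in I$ be the characteristic function of $\{p':p'\leq p\}$. Then $\gamma(p)\leq\gamma(q)$ if and only if $p\leq q$. Let $V:\Z^P\to\Mod_A$ be the left Kan extension of $F$ along $\gamma$. Each $V_d$ is connective, $V_d=0$ unless $d\geq0$, and $V\circ\gamma\simeq F$.

Let $\Q[g]$ be the $\Z^P$-graded polynomial ring on variables $g_p$, $p\in P$. The functor $V$ is the same thing as a graded module over $A[g]=A\otimes\Q[g]$. Grade the trivial square-zero extension $A[g]\oplus V$ by $\Z^P\times\Z$, placing $Ag^d$ in degree $(d,0)$ and $V_d$ in degree $(d,1)$. Set
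$$W=(A[g]\oplus V)\otimes_{\Q[g]}\Q[g]/(g_p^2:p\in P).$$
Property $(b)$ is clear. The Koszul resolution shows that this base change does not affect the degrees $(d,i)$ with $d\in I$: its higher terms contribute only pieces of $A[g]\oplus V$ whose degree has a negative coordinate, and these vanish. Thus
$$W_{(d,0)}=Ag^d,\qquad W_{(d,1)}=V_d\qquad\text{for }d\in I.$$

{\it The module $Y$.} The functor $M\mapsto M_0$ from graded $W$-modules to $A$-modules has a right adjoint. Let $Y$ be the connective cover of its value on $A$, so that
$$Y_{-\delta}=\tau_{\geq0}\hom_A(W_\delta,A).$$
Then $Y_0=A$, and the multiplication $W_\delta\otimes_AY_{-\delta}\to Y_0$ is the evaluation pairing. Two consequences will be used:
\begin{itemize}
\item[$(i)$] For $q\in P$, multiplication identifies $Y_{-(\gamma(q),1)}$ with $F(q)^\vee$.
\item[$(ii)$] For $d\in I$, multiplication by $g^d$ is an equivalence $Y_{-(d,0)}\to Y_0$.
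\end{itemize}

{\it Proof of $(c)$.} Let $W(\delta)$ be the free graded module with $W(\delta)_{\delta'}=W_{\delta+\delta'}$. Let $\calD$ be the $\infty$-category of graded $W$-modules which are retracts of finite sums of such modules. For $c,c'\in\calD$, let $H(c,c')$ be the spectrum of degree-preserving maps $c\to c'\otimes_WY$. By Lemma \ref{coend}, $\theta$ factors as
$$\int^{\Proj(A)}\hom_A\to\int^\calD H\to\HH(W;Y),$$
where the first map is induced by $W\otimes_A-$ and the second forgets the grading. Put $F_W=W\otimes_AF$. Then $\theta(\xi)$ comes from $\pi_j\int^PH(F_W,F_W)$.

Define $G:I\to\calD$ by $G(d)=W(d,1)$, with the morphism $d\leq d'$ acting by $g^{d'-d}$. The degree zero part of $G$ is $V|_I$. The equivalence $F\simeq V\circ\gamma$ is therefore adjoint to a natural transformation $v:F_W\to G\circ\gamma$. The map
$$F(p)\otimes_AY_{-(\gamma(q),1)}=H(G\gamma q,F_Wp)\to H(F_Wq,F_Wp)=\hom_A(Fq,Fp)$$
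induced by $v$ is an equivalence by $(i)$. By Lemma \ref{cyclic}, $\theta(\xi)$ comes from $\int^PH(G\gamma,G\gamma)$, and hence from $\int^IH(G,G)$.

For $d\leq d'$ in $I$, we have $H(Gd',Gd)=Y_{-(d'-d,0)}$. By $(ii)$, this diagram carries every morphism of $\Tw(I)$ to an equivalence. Since $I$ has a least element, $\Tw(I)$ is weakly contractible. The inclusion of the object $0\in I$ therefore gives an equivalence $Y_0\simeq\int^IH(G,G)$. The underlying module of $G(0)$ is $W$, so $\theta(\xi)$ lies in the image of the unit map $Y\to\HH(W;Y)$. The left inverse of the unit map sends $\theta(\xi)$ to the image of $\xi$ under $\HH(A)\to A\to Y$. That image is zero because $\xi\in\pi_j\rHH(A)$. Hence $\theta(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
Suppose first that $x^2=0$. Let $E=W\oplus Y$, with $W$ and $Y$ as in Lemma \ref{gadget}. Its degree zero part is $E_0=A\otimes\Q[e]/(e^2)$, where $e$ generates $Y_0$. Projection onto degree zero is $E_0$-linear, so $E_0\to E$ is admissible. The natural map $\HH(W;Y)\to\HH(E)$ carries $\theta(\xi)$ to $e\xi$, so $e\xi=0$ in $\pi_j\HH(E)$.

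Since $\Q[e]$ is a free $E_\infty$-algebra over $\Q$ and $e^2$ is not a zero divisor, a nullhomotopy of $x^2$ defines an $A$-algebra map $E_0\to A$ with $e\mapsto x$. The algebra $A'=E\otimes_{E_0}A$ has the required properties.

In general, choose $m\geq1$ with $x^{m+1}=0$, and a map $T=\Q[t]/(t^{m+1})\to A$ with $t\mapsto x$. Consider
$$T\to T'=\Q[e_1,\dots,e_m]/(e_1^2,\dots,e_m^2),\qquad t\mapsto e_1+\dots+e_m.$$
This map is injective, because $t^m\mapsto m!\,e_1\cdots e_m$. Since $T$ is injective as a module over itself, the map is admissible. In $A\otimes_TT'$, the element $x$ is a sum of elements $e_i$ of square zero. Apply the first case to each $e_i$ in turn.
\end{proof}

\subsection{Dividing by Nilpotent Elements}\label{s23}

Call an $A$-linear map from a connective module $X$ to an $A$-algebra $A'$ {\it nil} if it carries $\pi_0X$ into the nilradical of $\pi_0A'$. The following construction is a truncated form of the extended Rees algebra.

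\begin{proposition}\label{divide}
Suppose that $A$ is $n$-truncated. Let $X$ be a connective perfect $A$-module, and let $f:X\to A$ be nil. Then there are an admissible map $A\to A'$, a nilpotent element $b\in\pi_0A'$, and a nil map $f':X\to A'$ such that $bf'$ is homotopic to the composite $X\to A\to A'$.
\end{proposition}

Let $D=\bigoplus_j\Sym^j_AX$ be the free $A$-algebra on $X$; we call $j$ the {\it weight}. Let $D_{\geq m}$ be the $D$-module formed by the weights $\geq m$, and let $D_{<m}$ be the cofiber of $D_{\geq m}\to D$. We write $A_f$ for $A$ regarded as a $D$-algebra by means of $f$, and $\overline A$ for $A$ regarded as a $D$-algebra by means of the zero map.

\begin{lemma}\label{null}
In the situation of Proposition \ref{divide}, the $D$-linear map $D_{\geq m}\to D\to A_f$ is nullhomotopic for some $m\geq1$.
\end{lemma}

\begin{proof}
We first estimate the graded $A$-module $Q_m=\overline A\otimes_DD_{\geq m}$, where $m\geq1$. It is concentrated in weights $w\geq m$, and in those weights it agrees with $(\overline A\otimes_DD_{<m})[-1]$. The $D$-module $D_{<m}$ has a finite filtration whose quotients are the $\overline A$-modules $\Sym^j_AX$ for $j<m$. Moreover, $\overline A\otimes_D\overline A\simeq\Sym_A(X[1])$. The weight $w$ part of $\overline A\otimes_DD_{<m}$ is thus a successive extension of the modules $\Sym_A^{w-j}(X[1])\otimes_A\Sym_A^jX$, which are $(w-m+1)$-connective. It follows that the weight $w$ part of $Q_m$ is $(w-m)$-connective.

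Call a $D$-module $M$ {\it negligible} if $\colim_m\hom_D(D_{\geq m},M)=0$. Negligible modules are closed under shifts and extensions. The map $Q_{m+i+1}\to Q_m$ factors through the weights $\geq m+i+1$, which form an $(i+1)$-connective summand. So if $M$ is a discrete $\overline A$-module, every map $Q_m\to M[i]$ becomes null on $Q_{m+i+1}$. Hence such an $M$ is negligible.

The module $\pi_0X$ is finitely generated, so the ideal $J=f(\pi_0X)$ is nilpotent. Since $A$ is truncated, $A_f$ is a finite successive extension of shifts of the modules $J^r\pi_iA/J^{r+1}\pi_iA$. These are discrete $\overline A$-modules. Therefore $A_f$ is negligible, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divide}]
Choose $m$ as in Lemma \ref{null}, so that $D\to A_f$ extends to a $D$-linear map $\rho:D_{<m}\to A_f$. Let $C=D\otimes\Q[b]/(b^m)$, graded so that $X$ has degree $1$ and $b$ has degree $-1$. Then $C$ vanishes in degrees $\leq-m$, and
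$$C_0=\bigoplus_{j<m}(\Sym^j_AX)\,b^j.$$
Let $\phi:D\to C_0$ be the $A$-algebra map which extends $b$ times the inclusion of $X$. It preserves weights and is an equivalence in weights $<m$. It therefore identifies $C_0$ with $D_{<m}$ as a $D$-module.

Choose generators $x_1,\dots,x_s$ of $\pi_0X$. Let $C'=C\otimes_{\Q[y_1,\dots,y_s]}\Q$, where $y_i$ has degree $m$ and maps to $x_i^m$ in $C$ and to $0$ in $\Q$. Since $C$ vanishes in degrees $\leq-m$, the Koszul resolution gives $C'_0\simeq C_0$.

Regard $C'$ as a $D$-algebra by means of $\phi$, and set $A'=C'\otimes_DA_f$. The composite
$$A'\to A'_0=D_{<m}\otimes_DA_f\xrightarrow{\ \rho\ }A_f$$
is an $A$-linear left inverse to $A\to A'$. The ring $\pi_0A'$ is generated over $\pi_0A$ by the nilpotent elements $b,x_1,\dots,x_s$. So $A\to A'$ is admissible. Let $f'$ be the composite $X\to C_1\to A'$. It is nil, and $bf'\simeq f$ by the definition of $\phi$.
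\end{proof}

\subsection{The Embedding Theorem}\label{s24}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly $(2)$ implies $(3)$. Assume $(3)$. Then $\Omega_{\pi_0B/\Q}=\pi_0L_{B/\Q}=0$, so every residue field of $\pi_0B$ is algebraic over $\Q$. If some $x\in\pi_0B$ were transcendental, the ring $\pi_0B\otimes_{\Q[x]}\Q(x)$ would be nonzero, and some residue field would contain $\Q(x)$. So $\pi_0B$ is integral over $\Q$, as was observed in \cite{MM}. This proves $(1)$.

Now assume $(1)$, and let $k=(\pi_0A)_{\mathrm{red}}$. This ring is a filtered union of finite products of number fields, so $\HH(k)\simeq k$.

We construct a sequence of admissible maps between $n$-truncated rings
$$A=A(0)\to A(1)\to A(2)\to\cdots.$$
Given $A(i)$, apply Proposition \ref{kill} to every pair $(\xi,x)$, and Proposition \ref{divide} to a representative of every equivalence class of pairs $(X,f)$. Let $A(i+1)$ be the $n$-truncation of the tensor product over $A(i)$ of all the resulting algebras. Let $B$ be the colimit of the sequence. It is $n$-truncated. By Remark \ref{closure}, the map $A\to B$ is admissible, and $\pi_0B/N=k$, where $N$ is the nilradical. It remains to show that $L_{B/\Q}=0$.

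The functor $\rHH$ preserves filtered colimits, and each element of $N$ comes from a nilpotent element at a finite stage. So by construction,
\begin{equation}\label{ann}
N\cdot\pi_*\rHH(B)=0.
\end{equation}

Let $\nn$ be the fiber of $B\to k$, and let $\nn(i)$ be the fiber of $A(i)\to k$. We claim that $\nn\otimes_Bk=0$. Every connective module is a filtered colimit of connective perfect modules. So any class in $\pi_*(\nn\otimes_Bk)$ comes from $X\otimes_{A(i)}k$, for some connective perfect $A(i)$-module $X$ and some map $f:X\to\nn(i)$. Since $X$ is connective and $k$ is discrete, the space $\Map_{A(i)}(X,\nn)$ is the union of those components of $\Map_{A(i)}(X,B)$ which consist of nil maps. By construction, then, $f\simeq bf'$ as maps $X\to\nn$, for some $b\in N$. Multiplication by $b$ is null on $\nn\otimes_Bk$, so the class vanishes. This proves the claim.

It follows that $k\otimes_Bk\simeq k$, and therefore
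$$\HH(B)\otimes_Bk\simeq k\otimes_{k\otimes k}(k\otimes_Bk)\simeq\HH(k)\simeq k.$$
In other words, $\rHH(B)\otimes_Bk=0$. Suppose that the connective module $\rHH(B)$ is nonzero, and let $M$ be its lowest nonzero homotopy group. Then $M/NM$ is a homotopy group of $\rHH(B)\otimes_Bk$, so $M=NM$. This contradicts (\ref{ann}). Hence $B\to\HH(B)$ is an equivalence.

The cofiber sequence of cotangent complexes for $B\to B\otimes B\to B$ gives $L_{B/B\otimes B}\simeq L_{B/\Q}[1]$. By base change along $B\otimes B\to B$, we conclude that
$$L_{B/\Q}[1]\simeq L_{B/B\otimes B}\otimes_B\HH(B)\simeq L_{\HH(B)/B}=0.\qedhere$$
\end{proof}

\begin{corollary}\label{bhatt}
Let $k$ be a field of characteristic zero. There is an ordinary $k$-algebra $S$ which is not reduced and satisfies $L_{S/k}=0$. In particular, $S$ is not a filtered colimit of \'etale $k$-algebras.
\end{corollary}

\begin{proof}
Apply Theorem \ref{B} to $\Q[e]/(e^2)$ with $n=0$, and extend scalars to $k$.
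\end{proof}

\begin{corollary}\label{nonflat}
Let $k$ be a field of characteristic zero. There is a connective $L$-\'etale $k$-algebra $B$ with $\pi_1B\neq0$. The ring $S=\pi_0B$ is formally \'etale over $k$, but $L_{S/k}\neq0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{B} to $\Q\oplus\Q[1]$ and extend scalars. The assertions about $S$ follow from Theorem \ref{lift} and Corollary \ref{discrete}.
\end{proof}

\begin{remark}
The truncation hypothesis in Theorem \ref{B} cannot simply be omitted. Indeed, if $B$ is connective and $L$-\'etale over $\Q$, then every $t\in\pi_2B$ is nilpotent. Otherwise $B[t^{-1}]$ is nonzero, so it maps to $K[u^{\pm1}]$ for some field $K$, with $u$ in degree $2$ (this is the height zero case of \cite{BSY}). By Theorem \ref{lift}, the map $B\to K[u^{\pm1}]$ factors through $K$, so it annihilates $t$, a contradiction. Thus the free algebra $\Q[t]$ on a class of degree $2$ admits no map to such a $B$ which is injective on homotopy groups. We do not determine which untruncated algebras admit such a map.
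\end{remark}

\section{Other Ground Fields}\label{s3}

Lemma \ref{coend} computes Hochschild homology relative to $\Q$, and the proof of Theorem \ref{B} depends on this. Over a larger field there is a real obstruction to embedding, which comes from the derivations of the field.

\subsection{Descent to $\Qbar$}

In this subsection all rings are ordinary.

\begin{theorem}\label{descent}
Let $k$ be an algebraically closed field of characteristic zero, and let $T$ be a finite-dimensional $k$-algebra. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $T\simeq k\otimes_{\Qbar}T_0$ for some $\Qbar$-algebra $T_0$.
\item[$(2)$] There is a $k$-algebra map $T\to S$ with a $T$-linear left inverse, where $S$ is $L$-\'etale over $k$.
\item[$(3)$] There is such a map with $S$ formally \'etale over $k$.
\end{itemize}
If $T$ is Gorenstein, it is enough in $(2)$ and $(3)$ that $T\to S$ be injective.
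\end{theorem}

\begin{proof}
Assume $(1)$. Theorem \ref{B} gives a split injection $T_0\to S_0$ with $L_{S_0/\Q}=0$. Since $L_{\Qbar/\Q}=0$, we also have $L_{S_0/\Qbar}=0$. Extending scalars gives $(2)$, and $(2)$ implies $(3)$. The final assertion holds because a finite-dimensional Gorenstein algebra is injective over itself.

Assume $(3)$, and let $r:S\to T$ be the left inverse. Let $\partial$ be a derivation of $k$. Make $S[e]/(e^2)$ into a $k$-algebra by $\lambda\mapsto\lambda+\partial(\lambda)e$. Lifting the identity of $S$, we obtain a derivation $\partial_S$ of $S$ which extends $\partial$. Since $r$ is $T$-linear, $\partial_T=r\circ\partial_S|_T$ is a derivation of $T$ which extends $\partial$.

Choose a basis $t_1,\dots,t_d$ of $T$, and write $t_it_j=\sum_lc_{ij}^lt_l$. Regard $c=(c_{ij}^l)$ as a $k$-point of the affine space of multiplication tables, and let $O$ be its $\GL_d$-orbit. Let $\alpha$ be the $k$-linear map with $\alpha(t_i)=\partial_T(t_i)$. The Leibniz rule gives
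$$\sum_l\partial(c_{ij}^l)\,t_l=\alpha(t_i)t_j+t_i\alpha(t_j)-\alpha(t_it_j).$$
Thus the vector $\partial(c)$ is tangent to $O$.

Let $Z$ be the irreducible $\Qbar$-variety with generic point $c$, and let $Z'$ be the closure of $\GL_d\cdot Z$. The tangent space to $Z_k$ at $c$ consists of the derivations $\Qbar(c)\to k$. Each of these extends to $k$, so this tangent space lies in that of $O$. The differential of the action map $\GL_d\times Z\to Z'$ therefore has rank $\dim O$ at $(1,c)$. By equivariance, it has the same rank at $(g,c)$ for any $g$ defined over an extension of $k$, and so at the generic point of $\GL_d\times Z$. In characteristic zero, that rank is $\dim Z'$.

The orbit $O$ is thus a locally closed subset of full dimension in the irreducible variety $Z'_k$. Hence it contains a nonempty open subset, and therefore a $\Qbar$-point. Such a point is the multiplication table of the required algebra $T_0$.
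\end{proof}

\begin{example}
Let $F$ be a ternary cubic form over $\mathbf{C}$ which defines a smooth curve. Let $T_F$ be the ring of constant coefficient differential operators modulo the annihilator of $F$. It is a local Gorenstein algebra of dimension $8$. If $\mathfrak m$ is its maximal ideal, the cubing map $\mathfrak m/\mathfrak m^2\to\mathfrak m^3$ recovers $F$ up to a scalar and a linear change of variables. By Theorem \ref{descent}, $T_F$ embeds in a formally \'etale $\mathbf{C}$-algebra if and only if the $j$-invariant of the curve is an algebraic number.
\end{example}

\end{document}
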